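\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Av}{\textnormal{Av}}
\newcommand{\En}{\textnormal{En}}
\newcommand{\occ}{\textnormal{occ}}
\newcommand{\hit}{\textnormal{hit}}
\newcommand{\cells}{\textnormal{cells}}
\newcommand{\load}{\textnormal{load}}
\newcommand{\chain}{\textnormal{chain}}
\newcommand{\bare}{\textnormal{bare}}
\newcommand{\block}{\textnormal{block}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Wilf equivalence of binary tree patterns is intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two contiguous binary tree patterns are Wilf equivalent if, for each $n$, they are avoided by the same number of $n$-leaf binary trees. The corresponding relation on words is decided by comparing self-overlaps, and Rowland raised the possibility of a similar criterion for trees. We prove that no efficient criterion exists. Deciding whether two single tree patterns are equivalent is EXPTIME-hard, so it cannot be done in polynomial time. We also show that the number of terms needed to distinguish inequivalent $m$-leaf patterns, and the total degree of the equation satisfied by the generating function, are both $2^{2^{m^{1/2+o(1)}}}$ in the worst case. The lower bounds come from simulating an exponentially large system of algebraic equations by one pair of patterns.
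\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

For words, it is easy to tell when two forbidden factors are equally restrictive. The generating function for words that avoid $w$ determines, and is determined by, the set of lengths at which $w$ overlaps itself \cite{goulden-jackson,guibas-odlyzko}. Two infinite counting sequences can therefore be compared by inspecting the two patterns. In this paper we show that nothing of the kind is possible for binary trees.

Rowland \cite{rowland} showed that the binary trees avoiding a contiguous pattern have an algebraic generating function, and he began the classification of patterns up to Wilf equivalence. He considered a criterion in terms of self-overlaps, found that overlap lengths already fail to separate the classes of $6$-leaf patterns, and turned to bijections instead. Algebraicity has since been extended to ternary trees \cite{gppt} and to finite sets of patterns in labeled plane trees \cite{kp,giraudo}, where the generating functions are the Hilbert series of monomial nonsymmetric operads. The classification has advanced much less. Cherkasov and Piontkovski \cite{cp} completed it for $8$ leaves and found elimination impractical for $9$. They conjectured the numbers of classes for $9$ to $12$ leaves by comparing truncated series. (For noncontiguous patterns the problem disappears, since all patterns of a given size are equivalent \cite{dptw}.)

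Our first purpose is to prove that this difficulty belongs to the problem and not to the methods. Deciding whether two patterns are equivalent is EXPTIME-hard (Theorem~\ref{complexity}). Hence no invariant computable in polynomial time, whether built from overlaps or not, characterizes equivalence. This conclusion uses no unproved hypothesis. For $m$-leaf patterns the problem requires time $2^{\gamma\sqrt{m/\log m}}$ for some $\gamma>0$, and it can be solved in space $2^{O(\sqrt m)}$.

Our second purpose is to determine how complicated the generating function of one pattern can be. In the worst case, the number of terms that must be compared to establish an equivalence is
\[
	2^{2^{m^{1/2+o(1)}}},
\]
and so is the total degree of the minimal equation (Theorem~\ref{degree}). Eliminating variables from Rowland's system gives the upper bound $2^{2^{O(m)}}$, and we know of no earlier superpolynomial lower bound for either quantity.

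Both lower bounds follow from a universality property (Theorem~\ref{universal}). Rowland's algorithm associates to a pattern a system of exponentially many quadratic equations. We show that, conversely, any such system with a short description can be simulated by two small patterns, which are equivalent exactly when the system defines the zero series.

The closest earlier results concern much richer families of constraints. Garrabrant and Pak \cite{gp} simulated two-stack automata by large sets of permutation patterns and deduced that Wilf equivalence modulo $2$ is undecidable for such sets. We borrow their plan of placing a computation in the difference of two counting sequences and cancelling the unwanted terms by an involution. Equality of Hilbert series is undecidable for operads with many generators and nonmonomial relations \cite{cp}, whereas our setting is that of one binary generator and one monomial relation. The use of two objects that differ by a single twist goes back to Cai, F\"urer, and Immerman \cite{cfi}. For algebraic systems that are written out in full, zero testing was studied by Balaji, Clemente, Nosan, Shirmohammadi, and Worrell \cite{bcnsw}.

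The theorems are stated in Section~\ref{definitions}. Section~\ref{stem} develops rules for computing with a special family of patterns, and Section~\ref{simulation} uses them to carry out the simulation. The upper bounds are proved in Section~\ref{algorithms} and the lower bounds in Section~\ref{lower}. For standard facts of complexity theory we refer to \cite{arora-barak}.

\section{Definitions}\label{definitions}

\subsection{Avoidance}

Trees are rooted and ordered, and every vertex has $0$ or $2$ children. The \emph{address} of a vertex is the binary word that records the path to it from the root, with $0$ for left and $1$ for right. We identify a tree with the set of addresses of its internal vertices. Thus a tree $T$ is a finite prefix-closed set of binary words, and it has $|T|+1$ leaves.

A \emph{pattern} is a tree whose leaves are regarded as blanks. As in \cite{rowland}, we write $L$ for the one-leaf pattern, which is the empty set. With $\epsilon$ the empty word, let
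\[
	(p\ q)=\{\epsilon\}\cup 0p\cup 1q, \qquad p/w=\{v : wv\in p\}, \qquad p_l=p/0, \qquad p_r=p/1.
\]
A tree $T$ \emph{matches} $p$ if $p\subseteq T$. It matches both $p$ and $q$ exactly when it matches $p\cup q$. (This pattern is written $p\cap q$ in \cite{rowland}, where patterns are viewed as languages.)

Let $t\neq L$. A \emph{copy} of $t$ in $T$ is an address $w$ with $wt\subseteq T$, and $T$ \emph{avoids} $t$ if it has no copy of $t$.

\subsection{Generating functions}

Fix $t$, and for each pattern $p$ let
\[
	W(p)=\sum_{T\supseteq p} x^{|T|+1}\, y^{\text{number of copies of $t$ in $T$}}.
\]
The \emph{enumerating} and \emph{avoiding} generating functions are $\En_t(x,y)=W(L)$ and $\Av_t(x)=\En_t(x,0)$. We count leaves where \cite{rowland} counts vertices, so our $f(x)$ appears there as $f(x^2)/x$. Two patterns $s$ and $t$ are \emph{avoiding-equivalent}, or Wilf equivalent, if $\Av_s=\Av_t$. They are \emph{enumerating-equivalent} if $\En_s=\En_t$. Our results hold for both relations.

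Throughout, $u=y-1$. Removing the root of a tree gives Rowland's recurrence
\begin{equation}\label{recurrence}
	W(p)=[p=L]\,x+W(p_l)\,W(p_r)+u\,W(p_l\cup t_l)\,W(p_r\cup t_r),
\end{equation}
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. For $A\subseteq t$ put $W_A=W(\bigcup_{v\in A}t/v)$ and $\hat A=A\cup\{\epsilon\}$. If $t$ has $m$ leaves, we obtain a closed system of $2^{m-1}$ equations,
\begin{equation}\label{system}
	W_A=[A=\varnothing]\,x+W_{A0\cap t}\,W_{A1\cap t}+u\,W_{\hat A0\cap t}\,W_{\hat A1\cap t},
\end{equation}
in which $W_\varnothing=\En_t$.

\begin{theorem}\label{complexity}
Deciding whether two given patterns are avoiding-equivalent is \textup{EXPTIME}-hard under polynomial-time many-one reductions. There is a constant $\gamma>0$ such that no deterministic Turing machine decides this for $m$-leaf patterns in time $O(2^{\gamma\sqrt{m/\log m}})$. It can be decided in space $2^{O(\sqrt m)}$. The same statements hold for enumerating-equivalence.
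\end{theorem}

Now consider all patterns with at most $m$ leaves. Let $N(m)$ be the least $N$ such that any two of the series $\Av_t$ that agree through the term $x^N$ are equal. Let $D(m)$ be the least $D$ such that each $f=\Av_t$ satisfies an equation $P(x,f)=0$, where $P$ is a nonzero polynomial of total degree at most $D$.

\begin{theorem}\label{degree}
There are constants $\gamma,C>0$ such that for all sufficiently large $m$
\[
	2^{2^{\gamma\sqrt{m/\log m}}}\le N(m)\le D(m)^2\le 2^{2^{C\sqrt m}}.
\]
The same holds with $\En_t$ in place of $\Av_t$, where $P$ has coefficients in $\mathbb Q(y)$.
\end{theorem}

We regard generating functions as power series in $x$ over $\mathbb Z[y]$. The \emph{leading term} of a nonzero series is its term of lowest degree, and that degree is its \emph{order}, written $\ord$. The leading term of $0$ is $0$. A series is \emph{monic} if its leading coefficient is $1$.

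\subsection{Succinct systems}

A \emph{succinct system} consists of the set $V$ of all bit strings of some length $r$, two distinct elements $o,v_0\in V$, and a Boolean circuit of fan-in at most $2$ that computes a function $B\colon V^3\to\{-1,0,1\}$. Its \emph{size} is the number of nodes of the circuit, counting both inputs and gates. The equations
\begin{equation}\label{succinct}
	Y_o=z, \qquad Y_v=\sum_{v',v''\in V}B(v,v',v'')\,Y_{v'}Y_{v''} \quad (v\neq o)
\end{equation}
have a unique solution in power series without constant term, since each coefficient is determined by earlier ones. The \emph{value} of the system is $Y_{v_0}(z)$.

\begin{theorem}\label{universal}
From a succinct system of size $\ell$ with value $Y$ one can compute, in polynomial time, two patterns $s$ and $t$ with the same number $m=O(\ell^2\log\ell)$ of leaves and the following properties.
\begin{enumerate}
	\item If $Y=0$, then $\En_s=\En_t$.
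	\item If $Y\neq0$ has leading term $\beta z^\nu$, then $\En_s-\En_t$ has leading term $\pm4^\nu\beta u^ix^n$ for some $i$ and some $n$ with $\nu\le n\le\nu\,\ell^{O(1)}$. In particular, $\Av_s-\Av_t$ has leading term $\pm4^\nu\beta x^n$.
\end{enumerate}
\end{theorem}

The proof occupies the next two sections.

\section{Patterns with a stem}\label{stem}

In this section the forbidden pattern has the form
\[
	t=(L\ (L\ b))=\{\epsilon,1\}\cup 11b, \qquad b\neq L.
\]
Copies of $t$ in $T$ then correspond to copies of $b$ whose address ends in $11$.

\subsection{Weights}

For $j\in\{0,1,2\}$, let $\occ_j(T)$ be the number of copies $w$ of $b$ in $T$ such that $1^jw$ ends in $11$. Put
\[
	W_j(p)=\sum_{T\supseteq p}x^{|T|+1}y^{\occ_j(T)}, \qquad G_j=W_j(L).
\]
Then $G_0=\En_t$, and each $G_j$ is monic of order $1$. For $T=(T_l\ T_r)$ we have
\[
	\occ_0(T)=\occ_0(T_l)+\occ_1(T_r), \qquad \occ_1(T)=\occ_0(T_l)+\occ_2(T_r),
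\]
and for every $T$ we have $\occ_2(T)=\occ_1(T)+[b\subseteq T]$. Therefore
\begin{gather*}
	W_0((p\ q))=W_0(p)\,W_1(q), \qquad W_1((p\ q))=W_0(p)\,W_2(q), \\
	W_2(p)=W_1(p)+u\,W_1(p\cup b).
\end{gather*}

Define the \emph{weight} of $p$ to be $\Phi(p)=W_1(p)/G_1$. Then $\Phi(L)=1$,
\begin{equation}\label{G}
	G_0=x+G_0G_1, \qquad G_1=x+G_0G_2, \qquad G_2=G_1\big(1+u\,\Phi(b)\big),
\end{equation}
and
\begin{equation}\label{rootrule}
	\Phi((p\ q))=W_0(p)\big(\Phi(q)+u\,\Phi(q\cup b)\big).
\end{equation}
The series $\Phi(p)$ is always divisible by $x^{|p|}$. If $|p|\le|b|$, it is monic of order $|p|$, because the tree $p$ is too small to have a copy of $b$ below its root.

For example, take $b=((L\ L)\ L)$, so that $\Phi(b)=G_0G_2$. Setting $y=0$ and eliminating $G_1$ and $G_2$ from \eqref{G} gives
\[
	xf^2-(1-x)^2f+x(1-x)=0
\]
for $f=\Av_t$. This agrees with the computation in \cite[Section~4.1]{rowland}.

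\subsection{Pairs}

The \emph{pair} of $p$ and $q$ is the pattern
\[
	\pair pq=(((L\ p)\ q)\ L).
\]
It has $|p|+|q|+3$ internal vertices, and $\pair pq\cup\pair{p'}{q'}=\pair{p\cup p'}{q\cup q'}$. Since $W_0(((L\ p)\ q))=G_0G_1^2\,\Phi(p)\Phi(q)$, Equations~\eqref{G} and~\eqref{rootrule} give
\begin{equation}\label{pairrule}
	\Phi(\pair pq)=\lambda\,\Phi(p)\,\Phi(q), \qquad\text{where } \lambda=G_0G_1G_2.
\end{equation}
By nesting pairs we can thus store any number of patterns so that their weights multiply.

\subsection{Exchanging a subpattern}

We will take $b=\pair ce$ and compare two choices of $e$. Changing $e$ changes the forbidden pattern, and hence may change every weight. The next lemma lets us ignore this for the following class of patterns.

The \emph{tame} patterns are defined recursively. The pattern $L$ is tame, and $(p_l\ p_r)$ is tame whenever
\[
	p_l\in\{L,\ ((L\ p_1)\ p_2)\} \quad\text{and}\quad p_r\in\{L,\ \pair{p_3}L\}
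\]
for some tame $p_1,p_2,p_3$. If $p$ and $q$ are tame, then so are $\pair pq$ and $(L\ \pair pL)$. By induction on size, so is $p\cup q$.

\begin{lemma}\label{exchange}
Let $c,e^+,e^-$ be tame, with $|e^+|=|e^-|>0$. Let $b^\pm=\pair c{e^\pm}$ and $t^\pm=(L\ (L\ b^\pm))$, and let $\Phi^\pm$ be the weight associated with $t^\pm$. Then
\[
	\En_{t^+}-\En_{t^-} \qquad\text{and}\qquad u\,x^{|c|+6}\big(\Phi^+(e^+)-\Phi^+(e^-)\big)
\]
have the same leading term. In particular, if one is zero then so is the other.
\end{lemma}

\begin{proof}
We omit the superscript from formulas that hold for both signs. Put $g_j=G_j/x$ and $\varphi(p)=\Phi(p)/x^{|p|}$. Then
\begin{equation}\label{g}
\begin{gathered}
	g_0=1+xg_0g_1, \qquad g_1=1+xg_0g_2, \qquad g_2=g_1\big(1+ux^{|b|}\varphi(b)\big), \\
	\varphi(b)=g_0g_1g_2\,\varphi(c)\,\varphi(e).
\end{gathered}
\end{equation}
Let $p=(p_l\ p_r)$ be tame, and set $p_3=L$ if $p_r=L$. Then $p_r\cup b=\pair{p_3\cup c}e$, so \eqref{rootrule} becomes
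\begin{equation}\label{tame}
	\varphi(p)=F\cdot\big(\varphi(p_r)+ux^{|p_r\cup b|-|p_r|}\,g_0g_1g_2\,\varphi(p_3\cup c)\,\varphi(e)\big).
\end{equation}
Here $F$ is $g_0$ or $g_0g_1^2\varphi(p_1)\varphi(p_2)$, and $\varphi(p_r)$ is $1$ or $g_0g_1g_2\varphi(p_3)$. The exponent of $x$ in \eqref{tame} is positive and is the same for both signs.

Let $\delta=\varphi^+(e^+)-\varphi^-(e^-)$, and suppose that $x^d$ divides $\delta$. We claim that for $0\le i\le d+1$
\begin{equation}\label{agree}
	g_j^+\equiv g_j^- \quad\text{and}\quad \varphi^+(p)\equiv\varphi^-(p) \pmod{x^i}
\end{equation}
for all $j$ and all tame $p$. This is trivial for $i=0$. Assume it for some $i\le d$. Then $\varphi^+(b^+)\equiv\varphi^-(b^-)$ modulo $x^i$. By \eqref{g}, the two versions of $g_0$ and of $g_1$, and then of $g_2$, agree modulo $x^{i+1}$. Equation~\eqref{tame} and induction on $|p|$ now give the same for $\varphi(p)$. This proves the claim.

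If $\delta=0$, then \eqref{agree} holds for all $i$. So $G_0^+=G_0^-$ and $\varphi^+(e^-)=\varphi^-(e^-)=\varphi^+(e^+)$, and both series in the lemma vanish.

Otherwise take $d=\ord\delta$. The series $g_0g_1g_2\varphi(c)$ has constant term $1$, so \eqref{agree} gives
\begin{equation}\label{delta}
	\varphi^+(b^+)-\varphi^-(b^-)\equiv\delta\equiv\varphi^+(e^+)-\varphi^+(e^-)\pmod{x^{d+1}}.
\end{equation}
Let $\delta_j=G_j^+-G_j^-$. Subtracting the two versions of \eqref{G} yields
\begin{gather*}
	(1-G_1^+)\,\delta_0=G_0^-\delta_1, \qquad \delta_1=G_2^+\delta_0+G_0^-\delta_2, \\
	\delta_2=\big(1+u\,\Phi^+(b^+)\big)\delta_1+u\,G_1^-\big(\Phi^+(b^+)-\Phi^-(b^-)\big).
\end{gather*}
Solving these in turn shows that $\delta_0$ is $u\,(\Phi^+(b^+)-\Phi^-(b^-))$ times a monic series of order $3$. Since $|b|+3=|c|+6+|e|$, the lemma follows from \eqref{delta}.
\end{proof}

For instance, $e^+=\pair{\pair LL}L$ and $e^-=\pair L{\pair LL}$ both have weight $\lambda^2$, so they give enumerating-equivalent patterns for every tame $c$. In the next section the equality of the two weights will depend on a long computation.

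\section{Simulating a system}\label{simulation}

Fix a succinct system of size $\ell$. We first describe the idea. As in the cluster method \cite{goulden-jackson}, the term $u\,\Phi(q\cup b)$ in \eqref{rootrule} corresponds to marking a copy of the forbidden pattern. We build a \emph{block} with many places at which a copy may be marked, so that its weight is a sum over sets of marks. Marks interact because a vertex required by several copies is counted only once.

We cannot forbid sets of marks that describe an incorrect evaluation of the circuit, but we can make them cancel. The block receives a sign, which is passed along a sequence of links, and any error breaks a link. The erroneous terms then contribute equally for the two signs. Each block passes signs to two further blocks, and this produces the products in \eqref{succinct}.

\subsection{Spins and links}

Write bits as $\pm1$. With $O(\ell)$ additional gates, modify the circuit so that two output nodes encode one of the four outcomes $-1,0,1,\mathsf{stop}$. For $v\neq o$ the outcome is $B(v,v',v'')$. For $v=o$ it is $\mathsf{stop}$ if $v'=v''=o$, and $0$ otherwise. Let the modified circuit have $R-1$ nodes.

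A \emph{spin} consists of a positive and a negative \emph{token}, called \emph{partners}. We introduce a \emph{data spin} for each node of the circuit, \emph{signal spins} $\sigma_0,\sigma_1,\dots,\sigma_R,\sigma',\sigma''$, and one further token $*$, which has no partner. Given a set $S$ of tokens, the \emph{value} of a spin is
\[
	[\text{its positive token is in $S$}]-[\text{its negative token is in $S$}].
\]
We use the same symbol for a signal spin and its value. To \emph{flip} a spin is to interchange its two tokens.

Define \emph{tests} $\tau_1,\dots,\tau_R$, each a function of $S$ that is $1$ if the test passes and $0$ if not. One test requires $*\in S$. For each input node, a test requires its spin to have nonzero value. For each gate, a test requires the spins of the gate and its arguments to have nonzero values that obey the rule of the gate. Let
\[
	\theta(S)=
	\begin{cases}
		B\,\sigma'\sigma'' & \text{if the values of the output spins encode $B\in\{-1,0,1\}$,}\\
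		(\sigma'\sigma'')^2 & \text{if they encode $\mathsf{stop}$,}\\
		0 & \text{if an output spin has value $0$.}
	\end{cases}
\]
The \emph{links} are the functions
\[
	H_j(S)=\tau_j\,\sigma_{j-1}\sigma_j \quad (1\le j\le R), \qquad H_{R+1}(S)=\sigma_R\,\theta.
\]
They take values in $\{-1,0,1\}$ and vanish at $S=\varnothing$. The link $H_j$ depends only on $S\cap U_j$, where $U_j$ is a nonempty set of at most $10$ tokens that is closed under taking partners.

\begin{lemma}\label{cover}
One can construct a list of $K=O(\ell)$ sets of tokens, called \emph{cells}, such that the number of cells that meet $S$ is
\[
	\hit(S)=H_0(S)+\sum_{j=1}^{R+1}H_j(S), \qquad\text{where } H_0(S)=2^{10}\sum_{j=1}^{R+1}\big(2^{|U_j|}-2^{|U_j\setminus S|}\big).
\]
\end{lemma}

\begin{proof}
Fix $j$. By M\"obius inversion there are integers $\mu_A$, for $A\subseteq U_j$, such that $H_j(S)=\sum_{A\subseteq U_j\setminus S}\mu_A$ and $|\mu_A|\le2^{10}$. Their sum is $H_j(\varnothing)=0$, so $H_j(S)=-\sum_{A\cap S\neq\varnothing}\mu_A$. Put $2^{10}-\mu_A$ copies of each nonempty $A\subseteq U_j$ on the list, and do this for every $j$.
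\end{proof}

Note that flipping a spin does not change $H_0$.

\subsection{The two patterns}

Call the tokens of $\sigma_0$ and of the $r$ input spins for $v$ \emph{incoming}. To each incoming token $i$ there corresponds a token $i'$, belonging to $\sigma'$ or to an input spin for $v'$, and likewise a token $i''$. All tokens that are not incoming, including $*$, are \emph{local}. Number the local tokens $1,\dots,k$, so that $k=O(\ell)$, and write $\bar\jmath$ for the partner of $j$.

For a set $S$ of tokens and patterns $p',p''$, let
\begin{align*}
	\cells(S)&=\langle d_1,\langle d_2,\dots\langle d_K,L\rangle\dots\rangle\rangle, \\
	\load(S,p',p'')&=\pair{\cells(S)}{\pair{p'}{p''}},
\end{align*}
where $d_i=\pair LL$ if the $i$th cell meets $S$, and $d_i=L$ otherwise. The union of two loads is obtained by taking the union in each of the three arguments. By \eqref{pairrule},
\begin{equation}\label{loadrule}
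	\Phi(\load(S,p',p''))=\lambda^{K+2+\hit(S)}\,\Phi(p')\,\Phi(p'').
\end{equation}

For a binary word $\alpha$, define $\alpha\circ p$ by
\[
	\epsilon\circ p=p, \qquad (0\alpha)\circ p=\pair{\alpha\circ p}L, \qquad (1\alpha)\circ p=\pair L{\alpha\circ p}.
\]
This is a nest of pairs with $p$ stored in slot $\alpha$. Choose distinct words $\alpha_1,\dots,\alpha_k$ of a common length $h=O(\log\ell)$ such that the words of partners differ only in their last letter.

Slot $\alpha_j$ of the forbidden pattern will hold a pattern $c_j$, defined below. The \emph{filler} for $j$ is $f_j=\alpha_{\bar\jmath}\circ c_{\bar\jmath}$ if $j\neq *$, and $f_*=L$. Let $\bare_{k+1}(p)=\chain_{k+1}(p)=p$, and for $j\le k$ let
\begin{align*}
	\bare_j(p)&=\big(L\ \pair{\alpha_j\circ\bare_{j+1}(p)}L\big), \\
	\chain_j(p)&=\big(L\ \pair{(\alpha_j\circ\chain_{j+1}(p))\cup f_j}L\big).
\end{align*}
Thus a bare chain is a chain without its fillers, and
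\begin{equation}\label{chainunion}
	\chain_j(p)\cup\bare_j(q)=\chain_j(p\cup q).
\end{equation}
For a set $I$ of incoming tokens, let
\[
	\block(I)=\chain_1(\load(I,L,L)).
\]
For each local token $j$, let
\[
	p'_j=
	\begin{cases}
		\bare_1(\load(\{i\},L,L)) & \text{if $j=i'$ for an incoming token $i$,}\\
		\block(\varnothing) & \text{if $j=*$,}\\
		L & \text{otherwise,}
	\end{cases}
\]
and define $p''_j$ in the same way with $i''$ in place of $i'$. Finally, put
\[
	\pi_j=\load(\{j\},p'_j,p''_j), \qquad c_j=\bare_{j+1}(\pi_j), \qquad c=\bigcup_{j=1}^k\alpha_j\circ c_j.
\]

These definitions are not circular. For $j\neq*$, the pattern $c_j$ involves only bare chains, and it has size $O(\ell\log\ell)$. These patterns determine the fillers. The fillers determine the blocks and $c_*$, which have size $O(\ell^2\log\ell)$.

For $v\in V$, let $I(v,\pm)$ be the set of incoming tokens that gives the input spins the values $v$ and gives $\sigma_0$ the value $\pm1$. All links vanish on these sets and $H_0$ is constant on them, so all the patterns $\block(I(v,\pm))$ have the same size. Define
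\[
	e^\pm=\block(I(v_0,\pm)), \qquad s=(L\ (L\ \pair c{e^+})), \qquad t=(L\ (L\ \pair c{e^-})).
\]
The patterns $s$ and $t$ can be computed in polynomial time, and they have the same number $m=O(\ell^2\log\ell)$ of leaves. The patterns $c$ and $e^\pm$ are tame, since they are built from $L$ by pairs, unions, and the operation $p\mapsto(L\ \pair pL)$.

\subsection{The weight of a block}

For the rest of this section, weights are taken with respect to $s$, so $b=\pair c{e^+}$. The purpose of the fillers is the equality $a_j=a_{\bar\jmath}$ in the next lemma.

\begin{lemma}\label{switch}
For each local token $j$ there are series $\omega_j$ and $a_j$ such that, for every pattern $p$,
\[
	\Phi(\chain_j(p))=\omega_j\big(\Phi(\chain_{j+1}(p))+a_j\,\Phi(\chain_{j+1}(p\cup\pi_j))\big).
\]
Both $\omega_j$ and $a_j/u$ are monic power series of order at most $m$, and $a_j=a_{\bar\jmath}$ for $j\neq*$.
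\end{lemma}

\begin{proof}
Write $\chain_j(p)=(L\ q)$. By \eqref{rootrule}, its weight is $G_0(\Phi(q)+u\,\Phi(q\cup b))$. Let $\psi_j=\Phi(c_{\bar\jmath})$ for $j\neq*$, and let $\psi_*=1$. Since partners occupy the two slots of one pair, \eqref{pairrule} gives
\[
	\Phi(q)=\lambda^{h+1}\psi_j\,\Phi(\chain_{j+1}(p)).
\]
We have $f_j\subseteq c$. So by \eqref{chainunion}, the pattern $q\cup b$ is obtained from $b$ by replacing the entry $c_j$ in slot $\alpha_j$ of $c$ with $\chain_{j+1}(p\cup\pi_j)$. Now $\Phi(b)$ is a power of $\lambda$, with exponent at least $h+1$, times $\Phi(e^+)\prod_i\Phi(c_i)$. The weight of $q\cup b$ is the same product with the one factor changed:
\[
	\Phi(q\cup b)=\frac{\Phi(b)}{\Phi(c_j)}\,\Phi(\chain_{j+1}(p\cup\pi_j)).
\]
The identity therefore holds with
\[
	\omega_j=G_0\lambda^{h+1}\psi_j, \qquad a_j=\frac{u\,\Phi(b)}{\lambda^{h+1}\,\psi_j\,\Phi(c_j)}.
\]
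The expression for $a_j$ is symmetric in $j$ and $\bar\jmath$. The remaining assertions hold because $e^+$ and the $c_i$ are smaller than $b$, so each has a monic weight whose order is its size.
\end{proof}

For a set $J$ of local tokens, write $a_J=\prod_{j\in J}a_j$, $p'_J=\bigcup_{j\in J}p'_j$, and $p''_J=\bigcup_{j\in J}p''_j$. Applying Lemma~\ref{switch} for $j=1,\dots,k$ and then \eqref{loadrule}, we obtain
\begin{equation}\label{blocksum}
	\Phi(\block(I))=\omega\sum_Ja_J\,\lambda^{\hit(I\cup J)}\,\Phi(p'_J)\,\Phi(p''_J),
\end{equation}
where $\omega=\lambda^{K+2}\omega_1\cdots\omega_k$. If $*\in J$, then \eqref{chainunion} shows that
\begin{equation}\label{children}
	p'_J=\block(\{i:i'\in J\}), \qquad p''_J=\block(\{i:i''\in J\}).
\end{equation}

\subsection{Cancellation}

Let
\[
	X(v,\pm)=\Phi(\block(I(v,\pm))), \qquad \Delta_v=X(v,+)-X(v,-).
\]

\begin{lemma}\label{cancel}
There is a series $\kappa$ such that
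\begin{align*}
	\Delta_v&=\kappa\sum_{v',v''}B(v,v',v'')\,\Delta_{v'}\Delta_{v''} \qquad (v\neq o), \\
	\Delta_o&=\kappa\,\big(X(o,+)+X(o,-)\big)^2.
\end{align*}
Up to sign, $\kappa$ is a power of $u$ times a monic series, and $0<\ord\kappa\le\ell^{O(1)}$.
\end{lemma}

\begin{proof}
By \eqref{blocksum} and Lemma~\ref{cover},
\[
	\Delta_v=\omega\sum_S\sigma_0\,\lambda^{H_1+\dots+H_{R+1}}\cdot a_J\,\lambda^{H_0}\,\Phi(p'_J)\,\Phi(p''_J),
\]
where $S$ runs over the sets $I(v,\pm)\cup J$. Flipping any of $\sigma_0,\dots,\sigma_R$ leaves $a_J$, $H_0$, $p'_J$, $p''_J$, $\theta$, and all the tests unchanged.

First consider the sets $S$ for which $\tau_j=0$ or $\sigma_j=0$ for some $j\in\{1,\dots,R\}$. Take the least such $j$ and flip $\sigma_0,\dots,\sigma_{j-1}$. This is an involution. The link $H_j$ remains $0$, each earlier link has both of its signal spins flipped, and the later links are untouched. Since $\sigma_0$ changes sign, these terms cancel.

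In the remaining terms, every test passes and $\sigma_0,\dots,\sigma_R\in\{\pm1\}$. We sum over $\sigma_0,\dots,\sigma_R$ in that order, as for an Ising chain, using
\[
	\sum_{\sigma=\pm1}\sigma\lambda^{\sigma\rho}=(\lambda-\lambda^{-1})\,\rho \qquad\text{for }\rho\in\{-1,0,1\}.
\]
The factor $\sigma_0\lambda^{H_1+\dots+H_{R+1}}$ sums to $(\lambda-\lambda^{-1})^{R+1}\theta$.

This vanishes unless $\sigma'$ and $\sigma''$ are nonzero. We may therefore assume that $S$ contains $*$ and exactly one token of every spin. On such sets $a_J$ has a constant value $a$, and $H_0$ has a constant value $\eta$ with $R+1<\eta=O(\ell)$. Since the tests pass, each choice of $v',v''\in V$ determines the data spins, and the output spins encode the true outcome of the circuit. By \eqref{children},
\[
	\Delta_v=\kappa\sum_{v',v''}\ \sum_{\sigma',\sigma''=\pm1}\theta\,X(v',\sigma')\,X(v'',\sigma''), \qquad \kappa=\omega\,a\,\lambda^\eta(\lambda-\lambda^{-1})^{R+1}.
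\]
Substituting the definition of $\theta$ gives both formulas. The description of $\kappa$ follows from Lemma~\ref{switch} and the inequality $\eta>R+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $\zeta=\kappa\Delta_o$. By Lemma~\ref{cancel}, the series $\kappa\Delta_v$ have no constant term and satisfy \eqref{succinct} with $\zeta$ in place of $z$. Such a solution is unique, so $\kappa\Delta_v=Y_v(\zeta)$ for all $v$. In particular,
\[
	\kappa\,\big(\Phi(e^+)-\Phi(e^-)\big)=Y(\zeta).
\]
If $Y=0$, then Lemma~\ref{exchange} gives $\En_s=\En_t$.

Suppose that $Y\neq0$ has leading term $\beta z^\nu$. Both series $X(o,\pm)$ are monic of order $|e^+|$, so $\zeta$ has the same leading term as $4\kappa^2x^{2|e^+|}$. By Lemma~\ref{exchange}, the leading term of $\En_s-\En_t$ is that of
\[
	4^\nu\beta\,u\,\kappa^{2\nu-1}\,x^{|c|+6+2\nu|e^+|}.
\]
This has the required form, with $n=|c|+6+2\nu|e^+|+(2\nu-1)\ord\kappa$. Setting $y=0$, so that $u=-1$, gives the statement about avoidance.
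\end{proof}

\section{Algorithms}\label{algorithms}

We now prove the upper bounds. Let $t$ be any pattern with $m\ge2$ leaves, and let $k=\lceil\sqrt m\,\rceil$. The system \eqref{system} has exponentially many unknowns, but we will see that it can be made linear in all but $2^{O(k)}$ of those that matter.

\subsection{Sparse addresses}

Call a word of length $2k$ \emph{aperiodic} if it has no period $d\le k$. Call a word \emph{sparse} if it has the form $w'\xi w''$, where $\xi$ is aperiodic of length $2k$ and $|w''|=k$. The first part of the next lemma is an easy case of the theorem of Fine and Wilf \cite{fine-wilf}.

\begin{lemma}\label{sparse}
If $|\xi|=2k-1$, then at least one of $\xi0$ and $\xi1$ is aperiodic. A sparse word has at most $4k$ suffixes that belong to $t$.
\end{lemma}

\begin{proof}
Suppose that $\xi0$ and $\xi1$ have periods $d,d'\le k$ respectively. Then $\xi_{2k-d}=0$ and $\xi_{2k-d'}=1$, so $d\neq d'$ and $d+d'<2k$. But then both of these letters equal $\xi_{2k-d-d'}$, a contradiction.

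Let $w=w_1\cdots w_n$ be sparse. It has $3k$ suffixes of length less than $3k$. To each suffix $v\in t$ with $|v|\ge3k$, associate the $k+1$ elements of $t$ obtained by deleting the last $j$ letters of $v$, for $0\le j\le k$. Suppose that one element arises from two different suffixes, by deleting $j$ and $j'$ letters. Then $j\neq j'$, say $j<j'$. This element has length at least $3k-j$, and it occurs in $w$ ending at both of the positions $n-j$ and $n-j'$. Hence $w_i=w_{i-(j'-j)}$ for $n-3k<i\le n-j$. This gives the aperiodic factor $w_{n-3k+1}\cdots w_{n-k}$ the period $j'-j\le k$, which is impossible. The associated sets are therefore disjoint, and there are at most $|t|/(k+1)\le k$ of them.
\end{proof}

\subsection{An equation for the generating function}

We use two facts about affine varieties over an algebraically closed field \cite{heintz}. The first is B\'ezout's inequality: each irreducible component of the common zero set of some nonconstant polynomials has degree at most the product of their degrees. The second is that taking the closure of a linear image does not increase degree.

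\begin{proposition}\label{equation}
Each of $\Av_t$ and $\En_t$ satisfies an equation $P(x,f)=0$, where $P\neq0$ has total degree at most $2^{2^{O(\sqrt m)}}$ in $x$ and $f$.
\end{proposition}

\begin{proof}
We work over the algebraic closure of $\mathbb Q(y)$, or of $\mathbb Q$ with $y=0$. This suffices, since expanding the coefficients of $P$ in a basis gives an equation over the original field.

For a word $w$, let $\mathcal Q(w)$ be the set of patterns $\bigcup_{v\in A}t/v$, where $A$ runs over the sets of nonempty suffixes of $w$. Only suffixes that belong to $t$ contribute, so $\mathcal Q=\bigcup_w\mathcal Q(w)$ has at most $2^{m-1}$ elements. If $p\in\mathcal Q(w)$, then
\begin{equation}\label{step}
	p_l,\ p_l\cup t_l\in\mathcal Q(w0), \qquad p_r,\ p_r\cup t_r\in\mathcal Q(w1).
\end{equation}
Let $\mathcal S$ be the union of the sets $\mathcal Q(w)$ over all sparse $w$. It contains $L$. The set of suffixes of $w$ that belong to $t$ is determined by its longest member, so Lemma~\ref{sparse} gives $|\mathcal S|\le m\,2^{4k}$.

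Let $p\in\mathcal Q(w)$. By prepending letters we may assume that $|w|\ge2k-1$. One of $w0$ and $w1$ ends in an aperiodic word; say $w0$ does, the other case being symmetric. Every extension of $w0$ by $k$ letters is sparse. So by \eqref{step}, applying \eqref{recurrence} to depth $k$ expresses $W(p_l)$ and $W(p_l\cup t_l)$ as polynomials in $x$ and the series $W(q)$, $q\in\mathcal S$. These polynomials have degree at most $2^k$ and no constant term.

Substitute them into \eqref{recurrence}, and do the same for every $p\in\mathcal Q$. The vector $\mathbf W=(W(p))_{p\in\mathcal Q}$ then satisfies
\[
	\mathbf W=x\,\mathbf 1_L+M\mathbf W,
\]
where $\mathbf 1_L$ is the unit vector at $L$. The entries of $M$ are polynomials of degree at most $2^k$, without constant term, in $x$ and variables $X_q$ ($q\in\mathcal S$), evaluated at $X_q=W(q)$. By Cramer's rule, these series are a common zero of the $|\mathcal S|$ polynomials
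\[
	\det(1-M)\,X_q-x\,\adj(1-M)_{q,L} \qquad (q\in\mathcal S).
\]

Each of these has degree at most $2^{m+k}$, vanishes at the origin, and has linear part $X_q-[q=L]\,x$. By the Jacobian criterion, exactly one component of their zero set passes through the origin, and it is a curve. The Zariski closure of our power series solution is irreducible and contains the origin, so it lies in this curve. Now project to the coordinates $(x,X_L)$. We obtain an equation for $W(L)$ of degree at most $2^{(m+k)|\mathcal S|}=2^{2^{O(\sqrt m)}}$.
\end{proof}

\subsection{Deciding equivalence}\label{deciding}

The following standard lemma converts a bound on the degree into a bound on the number of terms.

\begin{lemma}\label{terms}
Let $f\neq g$ be power series over a field of characteristic $0$, each satisfying a nonzero polynomial equation of total degree at most $D$. Then $\ord(f-g)\le D^2$.
\end{lemma}

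\begin{proof}
Pass to the algebraic closure, and take irreducible $P$ and $Q$ of degree at most $D$ with $P(x,f)=Q(x,g)=0$. If they are not proportional, let $F=Q$. Otherwise let $F$ be the derivative of $P$ in its second variable. In both cases Taylor's formula shows that $f-g$ divides $F(x,f)$, and $F$ is coprime to $P$. The order of $F(x,f)$ is at most the intersection multiplicity of $P$ and $F$ at $(0,f(0))$, which is at most $D^2$ by B\'ezout's theorem.
\end{proof}

Proposition~\ref{equation} and Lemma~\ref{terms} prove the last two inequalities of Theorem~\ref{degree}.

To decide either kind of equivalence, it is thus enough to compare the first $N=2^{2^{O(\sqrt m)}}$ coefficients. The coefficient of $x^n$ has degree less than $n$ in $y$, so we may treat $y$ as an integer between $0$ and $N$. The coefficients are then at most $(4N)^N$, and we may compute modulo $2^{N^2}$.

As in \cite{bcnsw}, we use Newton iteration. Write \eqref{system} as $\mathbf W=\mathbf F(\mathbf W)$. Suppose that $\mathbf A\equiv\mathbf W$ modulo $x^j$ with $j\ge1$, and let $J$ be the Jacobian matrix of $\mathbf F$ at $\mathbf A$. Then
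\[
	\mathbf W\equiv\mathbf A+(1+J)(1+J^2)(1+J^4)\cdots\big(\mathbf F(\mathbf A)-\mathbf A\big)\pmod{x^{2j}}.
\]
The entries of $J$ are divisible by $x$, so $O(\log N)$ factors suffice. Starting from $\mathbf A=0$, we obtain $N$ terms with $O(\log^2N)$ sums and products of matrices of size $2^{m-1}$ whose entries are truncated polynomials. This is a uniform Boolean circuit of depth $(m+\log N)^{O(1)}$, and a depth-first evaluation of it uses space $(m+\log N)^{O(1)}=2^{O(\sqrt m)}$ \cite{borodin}. This proves the space bound in Theorem~\ref{complexity}.

We also obtain a converse to Theorem~\ref{universal}.

\begin{corollary}\label{equivalent}
The following problems are reducible to one another in polynomial time: avoiding-equivalence of two patterns, enumerating-equivalence of two patterns, and the vanishing of the value of a succinct system.
\end{corollary}

\begin{proof}
Theorem~\ref{universal} reduces the third problem to each of the others. Conversely, let $s$ and $t$ have at most $m$ leaves, and choose $E=2^{O(m)}$ with $2^E>N$. If $\En_s\neq\En_t$, then the leading coefficient of their difference has degree less than $2^E$ in $y$. So the difference stays nonzero under the substitution $x=z^{2^E}$, $y=z$.

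Introduce unknowns $Z_0=Y_o$ and $Z_{i+1}=Z_i^2$ for $i<E-1$, so that $x=Z_{E-1}^2$. Take the systems \eqref{system} for $s$ and $t$, and add unknowns $W'_A=Y_oW_A$ in order to write $uW_AW_{A'}$ as $W'_AW_{A'}-W_AW_{A'}$. Finally, let $Y_{v_0}=Y_oW^s_\varnothing-Y_oW^t_\varnothing$. The unknowns have names of $O(m)$ bits, and each coefficient lies in $\{-1,0,1\}$ and can be computed in polynomial time. This is therefore a succinct system of polynomial size, and its value is $0$ exactly when $\En_s=\En_t$. For avoidance, omit the terms $W'_AW_{A'}$.
\end{proof}

\section{Lower bounds}\label{lower}

It remains to apply Theorem~\ref{universal} to suitable systems.

\subsection{Repeated squaring}

Identify $V$ with $\{0,1,\dots,2^r-1\}$, let $o=0$ and $v_0=2^r-1$, and take the equations $Y_v=Y_{v-1}^2$ for $v>0$. This system has size $O(r)$, and its value is $z^\nu$ with $\nu=2^{2^r-1}$.

Theorem~\ref{universal} gives two patterns with $O(r^2\log r)$ leaves that are not avoiding-equivalent, although their enumerating generating functions agree in all degrees below $\nu$. Given a large $m$, take $r$ to be a small constant multiple of $\sqrt{m/\log m}$, rounded down, so that the patterns have at most $m$ leaves. This completes the proof of Theorem~\ref{degree}.

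\subsection{Alternating machines}

Chandra, Kozen, and Stockmeyer \cite{cks} proved that, for $S(n)\ge\log n$, the languages decidable in deterministic time $2^{O(S(n))}$ are exactly those accepted by alternating Turing machines in space $O(S(n))$. Take $S(n)=n^d$ with $d\ge1$, and fix such a machine. We may assume that it has one tape and that every nonhalting configuration $v$ has two successors $v'$ and $v''$, which may be equal.

Given an input of length $n$, encode configurations one tape square at a time as strings of $O(S(n))$ bits. Let $v_0$ be the initial configuration, and let $o$ be a string that encodes no configuration. For $v\neq o$ put
\[
	Y_v=
	\begin{cases}
		Y_o^2 & \text{if $v$ is an accepting configuration,}\\
		Y_{v'}Y_{v''} & \text{if $v$ is universal,}\\
		Y_{v'}Y_o+Y_oY_{v''} & \text{if $v$ is existential,}\\
		0 & \text{otherwise.}
	\end{cases}
\]
Validity of an encoding and the successor relations can be checked by circuits of linear size, so this is a succinct system of size $O(S(n))$. Its value is a sum of one monomial for each finite accepting computation tree. Hence the value is nonzero exactly when the input is accepted.

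By Theorem~\ref{universal}, we obtain in polynomial time two patterns with $O(S(n)^2\log n)$ leaves. They are enumerating-equivalent if the input is rejected, and they are not even avoiding-equivalent if it is accepted. Since EXPTIME is closed under complement, both equivalence problems are EXPTIME-hard.

For the explicit bound, the time hierarchy theorem provides a language that is decidable in time $2^{O(n)}$ but not in time $O(2^n)$. For this language $S(n)=n$, so $m=O(n^2\log n)$ and $\sqrt{m/\log m}\le Cn$ for some constant $C$. A test for either equivalence running in time $O(2^{\gamma\sqrt{m/\log m}})$ with $\gamma=1/C$ would decide the language in time $O(2^n)$. This completes the proof of Theorem~\ref{complexity}.

\subsection{Criteria, moves, and counting}

A classification of patterns usually takes one of three forms: an invariant, a way of certifying each equivalence, or a list of moves that generates all equivalences. Theorem~\ref{complexity} restricts all three.

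\begin{corollary}
The following hold for either kind of equivalence.
\begin{enumerate}
	\item No function computable in polynomial time takes equal values on two patterns exactly when they are equivalent.
	\item Unless $\textup{NP}=\textup{EXPTIME}$, equivalent pairs do not have certificates of polynomial length that can be checked in polynomial time.
	\item Unless $\textup{PSPACE}=\textup{EXPTIME}$, equivalence is not generated by any relation on patterns that can be recognized in polynomial space.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two statements are immediate. For the third, equivalent patterns have the same number of leaves, since this is the least $n$ for which some $n$-leaf tree contains the pattern. A sequence of moves from $s$ to $t$ can therefore be guessed one step at a time in polynomial space, and Savitch's theorem applies.
\end{proof}

The individual terms of the counting sequence are also hard to compute.

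\begin{corollary}
Given a pattern $t$ and an integer $n$ in unary, computing the number of $n$-leaf binary trees that avoid $t$ is \textup{\#P}-complete under Turing reductions.
\end{corollary}

\begin{proof}
Membership in \#P is clear. Given a Boolean formula with $\beta$ satisfying assignments, take an unknown $Y_w=Y_o^2$ for each assignment $w$, and let $Y_{v_0}$ be the sum of $Y_wY_o$ over the satisfying assignments. This succinct system has value $\beta z^3$. By Theorem~\ref{universal}, comparing polynomially many terms of $\Av_s$ and $\Av_t$ reveals a first difference of $\pm64\beta$, or no difference if $\beta=0$.
\end{proof}

Two gaps remain. One is the factor $\sqrt{\log m}$ in Theorem~\ref{degree}. The other is that we do not know whether equivalence belongs to EXPTIME. By Corollary~\ref{equivalent} it would, if systems written out in full could be tested for zero in polynomial time; that problem is known to lie in $\textup{coRP}^{\textup{PP}}$ \cite{bcnsw}. Finally, the patterns of Section~\ref{simulation} are large and very special, so our results leave room for a simple criterion that is valid for almost all patterns.

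\end{document}
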